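\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\e}{\mathrm{e}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A short proof of the microscopic convergence of characteristic polynomials of permutation matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Bahier's theorem on the convergence of rescaled characteristic polynomials of random permutation matrices, with or without random phases, to an entire function. We attach one complex weight to each cycle and observe that the rescaled polynomial is a continuous function of the sequence of weights in $\ell^1$. With random phases, the theorem then reduces to the strong law of large numbers. Without phases, it reduces to Weyl's criterion and one elementary inequality for the binomial law. The argument also covers some measures without exponential decay.
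\end{abstract}

\section{Introduction}

\subsection{Scaling limits of characteristic polynomials}

The characteristic polynomial of a random unitary matrix of size $n$ can be examined at fixed points of the unit circle, or in a window of width $1/n$, where individual eigenvalues are visible.

At fixed points, its logarithm is asymptotically Gaussian. Keating and Snaith \cite{KS} prove this for the Circular Unitary Ensemble, Hambly, Keevash, O'Connell and Stark \cite{HKOS} for uniform permutation matrices, and Dang and Zeindler \cite{DZ} for Ewens measures and several points at once.

In a window of width $1/n$, the limit is a random entire function. Chhaibi, Najnudel and Nikeghbali \cite{CNN} construct it for the Circular Unitary Ensemble, and general convergence criteria are given in \cite{CHNNR,NN2,As}. For permutation matrices under Ewens measures, Najnudel and Nikeghbali \cite{NN1} and Tsou \cite{Ts} find the limiting point processes of eigenvalues. Bahier \cite{Ba} obtains the convergence of the polynomial itself, for a larger class of measures, and also for \emph{modified} permutation matrices, whose non-zero entries are uniform on the unit circle.

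Our aim is to simplify the proof in \cite{Ba}, which is the only one we know of. There are three changes.
\begin{itemize}
\item One deterministic Lipschitz bound turns both parts of the theorem into statements about vectors of $\ell^1$. It replaces Montel's theorem, the tightness estimates and the equicontinuity criterion of \cite{CHNNR}.
\item For modified matrices, this vector is an empirical mean, so the law of large numbers applies. No Chernoff bound or maximal estimate on the cycle lengths is needed.
\item For unmodified matrices, the small cycles are controlled by one truncated first moment. The binomial inequality behind it follows from the variance, without Stirling's formula or a case analysis around the mode.
\end{itemize}
From \cite{Ba} we keep the model, the factorization over cycles, the use of Fourier coefficients for the largest cycles, and the reduction of the small denominators to a binomial estimate on separated sets. Treating an entire function as a continuous function of a sequence of parameters is in the spirit of Assiotis \cite{As}, who works in the Laguerre--P\'olya class. Our proof invokes no lemma from these papers.

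\subsubsection*{Notations}

The unit circle is $S^1$, and $\ell^1$ is the space of summable complex sequences, with norm $\Vert\cdot\Vert_1$. The space $\mathcal{C}(\C,\C)$ carries the topology of locally uniform convergence, and $\Longrightarrow$ stands for convergence in law in that space. For real numbers, $x\wedge x'=\min(x,x')$, $x^+=\max(x,0)$ and $\Vert x\Vert=\mathrm{dist}(x,\Z)$.

\subsection{Main result and outline}

Let $y=(y_j)_{j\geq1}$ be a random sequence with $y_1\geq y_2\geq\dots\geq0$ and $\sum_j y_j=1$. It has \textbf{exponential decay} if, almost surely, $y_j\leq Cr^j$ for all $j$, where $r\in(0,1)$ and $C$ is a finite random number. Let $M_n$ and $\widetilde M_n$ be the permutation matrix and the modified permutation matrix built in Section~\ref{sec:model} from $y$ and from an independent sequence $(u_j)_{j\geq 1}$ of i.i.d.\ uniform points of $S^1$. For irrational $\alpha$, put
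\[
\widetilde\xi_n(z)=\frac{\det(\e^{2i\pi z/n}I-\widetilde M_n)}{\det(I-\widetilde M_n)},
\qquad
\xi_{n,\alpha}(z)=\frac{\det(\e^{2i\pi(\alpha+z/n)}I-M_n)}{\det(\e^{2i\pi\alpha}I-M_n)} .
\]
The \textbf{type} of $\alpha$ is $\eta=\sup\{\gamma:\liminf_{d\to\infty}d^\gamma\Vert d\alpha\Vert=0\}\in[1,+\infty]$.

\begin{theorem}[Bahier {\cite[Theorem 1]{Ba}}]\label{thm:main}
Suppose that $y$ has exponential decay.
\begin{enumerate}[label=(\roman*)]
\item With probability one, the product
\[
\widetilde\xi_\infty(z)=\prod_{j\geq1}\frac{\e^{2i\pi zy_j}-u_j}{1-u_j}
\]
defines an entire function, and $\widetilde\xi_n\to\widetilde\xi_\infty$ locally uniformly on $\C$.
\item If $\alpha$ is irrational of finite type and the $y_j$ are almost surely all positive, then $\xi_{n,\alpha}\Longrightarrow\widetilde\xi_\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
The positivity of the $y_j$ is not written in the statement in \cite{Ba}, but it is used in the proof there, and it cannot be dropped. For $y=(1,0,0,\dots)$ the permutation is a single cycle, so $\xi_{n,\alpha}$ is deterministic while $\widetilde\xi_\infty$ is not. Proposition~\ref{prop:finite} shows that the conclusion of (ii) fails whenever positivity fails. Thus Theorem~\ref{thm:main} covers every case in which the original statement is true.
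\end{remark}

Section~\ref{sec:model} describes the matrices, and Section~\ref{sec:proof} contains the whole proof. Section~\ref{sec:other} discusses the hypotheses on $y$ and is not needed for the theorem.

\section{Construction of the random matrices}\label{sec:model}

The setting is that of \cite{Ba}. Given $y$, take disjoint circles $\mathcal C_j$ of perimeters $y_j$, and i.i.d.\ uniform points $x_1,x_2,\dots$ on their union. The permutation $\sigma_n$ sends $k\leq n$ to the index of the point that follows $x_k$ counterclockwise on its circle, among $x_1,\dots,x_n$. The matrix $M_n$ has ones in the positions $(\sigma_n(k),k)$ and zeros elsewhere.

Let $J_k$ be the index of the circle containing $x_k$. Given $y$, the $J_k$ are i.i.d.\ and equal $j$ with probability $y_j$. Set
\[
\ell_{n,j}=\#\{k\leq n: J_k=j\},\qquad y_j^{(n)}=\ell_{n,j}/n .
\]
The non-zero $\ell_{n,j}$ are the cycle lengths of $\sigma_n$.

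Let $(u_j)$ be independent of $y$ and $(x_k)$. The matrix $\widetilde M_n$ is obtained by replacing the ones of $M_n$ by i.i.d.\ uniform points of $S^1$. These matrices are coupled so that $\widetilde M_{n+1}-\mathrm{diag}(\widetilde M_n,1)$ has rank one and, for every $n$, the entries along the cycle carried by $\mathcal C_j$ have product $u_j$. Only this last property will be used.

\begin{remark}
The coupling can be realized directly. Take further independent uniform points $\omega_k\in S^1$ and mark a point on each circle. In position $(\sigma_n(k),k)$ put $\omega_{\sigma_n(k)}\overline{\omega_k}$, multiplied by $u_{J_k}$ if the arc from $x_k$ to $x_{\sigma_n(k)}$ contains the mark. The product along a cycle telescopes to $u_j$. Given the $x_k$, the entries are the image of $(\omega,u)$ under a continuous homomorphism onto $(S^1)^n$, so they are i.i.d.\ uniform. If $x_{n+1}$ cuts an arc, the old entry is the product of the two new ones, and the two non-zero columns of $\widetilde M_{n+1}-\mathrm{diag}(\widetilde M_n,1)$ are proportional. Otherwise this matrix has a single non-zero entry.
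\end{remark}

A cycle of length $\ell$ whose entries have product $u$ contributes the factor $X^\ell-u$ to the characteristic polynomial. With $q=\e^{-2i\pi\alpha}$, we therefore have
\begin{equation}\label{eq:products}
\widetilde\xi_n(z)=\prod_{j:\,\ell_{n,j}>0}\frac{\e^{2i\pi zy_j^{(n)}}-u_j}{1-u_j},
\qquad
\xi_{n,\alpha}(z)=\prod_{j:\,\ell_{n,j}>0}\frac{\e^{2i\pi zy_j^{(n)}}-q^{\ell_{n,j}}}{1-q^{\ell_{n,j}}}.
\end{equation}

\section{Proof of the main theorem}\label{sec:proof}

Each factor in \eqref{eq:products} depends on a length $t\geq 0$ and a phase $v\in S^1\setminus\{1\}$. We call $w=t/(1-v)$ its \textbf{weight}. Since $\operatorname{Re}\frac1{1-v}=\frac12$, we have $t=2\operatorname{Re}w$, so the factor depends on the weight alone:
\begin{equation}\label{eq:factor}
\frac{\e^{2i\pi zt}-v}{1-v}=1+\frac{\e^{2i\pi zt}-1}{1-v}=f(w,z),
\qquad
f(w,z):=1+2i\pi zw\int_0^1\e^{4i\pi sz\operatorname{Re}w}\,\mathrm ds .
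\end{equation}
The function $f$ is smooth on $\C^2=\R^4$ and entire in $z$, and $f(0,z)=1$.

\begin{lem}\label{lem:continuity}
For $a\in\ell^1$, the product $\Xi_a(z)=\prod_{j\geq1}f(a_j,z)$ converges locally uniformly to an entire function. The map $a\mapsto\Xi_a$ is continuous from $\ell^1$ to $\mathcal C(\C,\C)$.
\end{lem}

\begin{proof}
Fix $R>0$. By smoothness, there is $L$ such that $|f(w,z)-f(w',z)|\leq L|w-w'|$ whenever $|w|,|w'|,|z|\leq R$. In particular $|f(w,z)|\leq\e^{L|w|}$. Let $a$ and $b$ be finitely supported, with norms at most $R$. Exchanging the factors one at a time gives
\[
\sup_{|z|\leq R}|\Xi_a(z)-\Xi_b(z)|\leq L\e^{2LR}\,\Vert a-b\Vert_1 .
\]
Applied to the truncations of an element of $\ell^1$, this shows that the partial products are uniformly Cauchy on every disc. Their limit is thus entire, and the inequality extends to all $a,b\in\ell^1$ of norm at most $R$.
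\end{proof}

Define three sequences of weights by
\[
a_j=\frac{y_j}{1-u_j},\qquad a_j^{(n)}=\frac{y_j^{(n)}}{1-u_j},\qquad b_j^{(n)}=\frac{y_j^{(n)}}{1-q^{\ell_{n,j}}},
\]
with $b_j^{(n)}=0$ if $\ell_{n,j}=0$. By \eqref{eq:products} and \eqref{eq:factor},
\[
\widetilde\xi_\infty=\Xi_a,\qquad \widetilde\xi_n=\Xi_{a^{(n)}},\qquad \xi_{n,\alpha}=\Xi_{b^{(n)}} .
\]
By Lemma~\ref{lem:continuity}, it is enough to show that $a\in\ell^1$ and $a^{(n)}\to a$ in $\ell^1$ almost surely, and that $b^{(n)}\to a$ in law in $\ell^1$.

Both kinds of convergence are preserved by integration over $y$. We therefore condition on $y$ and treat it as deterministic in the rest of this section. By exponential decay, $\sum_jy_j^s<\infty$ for every $s>0$.

\subsection{Modified permutation matrices}\label{sec:modified}

\begin{proof}[Proof of Theorem~\ref{thm:main} (i)]
Since $\PP(|1-u_j|\leq\delta)\leq\delta$ for all $\delta>0$, we have
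\begin{equation}\label{eq:entropy}
\E(1\wedge|a_j|)=\int_0^1\PP(|a_j|>s)\,\mathrm ds\leq\int_0^1\Big(1\wedge\frac{y_j}s\Big)\mathrm ds=y_j\log\frac{\e}{y_j},
\end{equation}
where the last term is read as $0$ if $y_j=0$. This bound is summable in $j$. So almost surely $\sum_j1\wedge|a_j|<\infty$, which means that $a\in\ell^1$.

Now condition on such a sequence $(u_j)$. By the strong law of large numbers, almost surely $a_j^{(n)}\to a_j$ for every $j$, and, for every $K$,
\[
\sum_{j>K}|a_j^{(n)}|=\frac1n\sum_{k=1}^n\frac{\mathbf 1_{J_k>K}}{|1-u_{J_k}|}\ \underset{n\to\infty}{\longrightarrow}\ \sum_{j>K}|a_j| .
\]
As in Scheff\'e's lemma, it follows that $\limsup_n\Vert a^{(n)}-a\Vert_1\leq2\sum_{j>K}|a_j|$. Let $K\to\infty$.
\end{proof}

\subsection{Permutation matrices without modification}\label{sec:plain}

Here all the $y_j$ are positive and $\alpha$ is irrational of type $\eta<\infty$. We first treat finitely many weights, and then bound the others uniformly in $n$.

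\begin{lem}\label{lem:head}
For every $K$, the vector $(b_j^{(n)})_{j\leq K}$ converges in law to $(a_j)_{j\leq K}$.
\end{lem}

\begin{proof}
Let $h_1,\dots,h_K$ be integers, not all zero, and put $h_j=0$ for $j>K$. By independence of the $J_k$,
\begin{equation}\label{eq:fourier}
\E\prod_{j\leq K}q^{h_j\ell_{n,j}}=\E\prod_{k\leq n}q^{h_{J_k}}=\Big(\sum_{j\geq1}y_jq^{h_j}\Big)^n .
\end{equation}
As $\alpha$ is irrational, the points $q^{h_j}\in S^1$, $j\geq 1$, are not all equal. Their average with the positive coefficients $y_j$ has modulus less than one, so \eqref{eq:fourier} tends to $0$. By Weyl's criterion, $(q^{\ell_{n,j}})_{j\leq K}$ converges in law to $(u_j)_{j\leq K}$. Since almost surely $y_j^{(n)}\to y_j$ and $u_j\neq1$, Slutsky's lemma and the continuous mapping theorem conclude.
\end{proof}

The next inequality appears in \cite{Ba} with an unspecified constant. Our proof uses a discrete form of Gallagher's averaging argument for the large sieve \cite{Ga}, and the recurrence between binomial probabilities that underlies Stein's method for this law \cite{Eh}.

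\begin{lem}\label{lem:binomial}
Let $B$ be binomial with parameters $n\geq1$ and $t\in(0,1/2]$, and let $m\geq1$ be an integer. Let $E$ be a set of positive integers such that distinct elements of $E\cup\{0\}$ differ by at least $m$. Then $\PP(B\in E)\leq4/\sqrt m$.
\end{lem}

\begin{proof}
Write $p_k=\PP(B=k)$. For $\ell\in E$, let $I_\ell=\{\ell,\dots,\ell+m-1\}$. Each $k\in I_\ell$ satisfies $p_\ell\leq p_k+\sum_{d\in I_\ell}(p_d-p_{d+1})^+$. Average over $k\in I_\ell$ and sum over $\ell\in E$. The blocks $I_\ell$ are disjoint and lie in $[m,\infty)$, so
\[
\PP(B\in E)\leq\frac1m+\sum_{k\geq m}(p_k-p_{k+1})^+ .
\]
The relation $(k+1)(1-t)p_{k+1}=(n-k)t\,p_k$ gives, for $k\geq m$,
\[
p_k-p_{k+1}=p_k\Big(\frac1{k+1}+\frac{k-nt}{(1-t)(k+1)}\Big)\leq p_k\Big(\frac1m+\frac{2|k-nt|}{\sqrt{mnt}}\Big),
\]
because either $k\leq nt$, or $k\geq\max(m,nt)\geq\sqrt{mnt}$. Finally $\E|B-nt|\leq\sqrt{\operatorname{Var}B}\leq\sqrt{nt}$, so $\PP(B\in E)\leq 2/m+2/\sqrt m$.
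\end{proof}

\begin{lem}\label{lem:tail}
For $\nu>\eta$, there is a constant $C=C(\alpha,\nu)$ such that, for all $n\geq1$ and $j\geq2$,
\[
\E\big(1\wedge|b_j^{(n)}|\big)\leq C\,y_j^{1/(2\nu+1)} .
\]
\end{lem}

\begin{proof}
Since $|1-q^d|\geq4\Vert d\alpha\Vert>0$ and $\nu>\eta$, there is $c>0$ with $|1-q^d|\geq2cd^{-\nu}$ for all $d\geq1$. For an integer $m\geq1$, let $E=\{\ell\geq1:|1-q^\ell|\leq cm^{-\nu}\}$. If $\ell<\ell'$ belong to $E\cup\{0\}$, then
\[
2c(\ell'-\ell)^{-\nu}\leq|q^\ell-q^{\ell'}|\leq2cm^{-\nu},
\]
so $\ell'-\ell\geq m$. The variable $\ell_{n,j}$ is binomial with parameters $n$ and $y_j\leq1/2$, and $|b_j^{(n)}|\leq m^\nu y_j^{(n)}/c$ unless $\ell_{n,j}\in E$. By Lemma~\ref{lem:binomial},
\[
\E\big(1\wedge|b_j^{(n)}|\big)\leq\frac4{\sqrt m}+\frac{m^\nu y_j}{c} .
\]
The choice $m=\lceil y_j^{-2/(2\nu+1)}\rceil$ gives the bound with $C=4+2^\nu/c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (ii)]
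We use the usual truncation argument (compare \cite[Theorem 3.2]{Bi}). Let $F:\ell^1\to[0,1]$ be $1$-Lipschitz. Setting to zero the coordinates $j>K$ of a vector $w\in\ell^1$ changes $F(w)$ by at most $\sum_{j>K}1\wedge|w_j|$. Hence Lemma~\ref{lem:head}, Lemma~\ref{lem:tail} and \eqref{eq:entropy} give, for fixed $\nu>\eta$ and every $K\geq1$,
\[
\limsup_{n\to\infty}\big|\E F(b^{(n)})-\E F(a)\big|\leq\sum_{j>K}\Big(Cy_j^{1/(2\nu+1)}+y_j\log\frac{\e}{y_j}\Big).
\]
The right-hand side tends to $0$ as $K\to\infty$. Bounded Lipschitz functions determine convergence in law, so $b^{(n)}\to a$ in law in $\ell^1$. By Lemma~\ref{lem:continuity}, $\xi_{n,\alpha}\Longrightarrow\widetilde\xi_\infty$.
\end{proof}

\section{Other central measures}\label{sec:other}

\subsection{Slower decay}

Exponential decay served only to sum the bounds in \eqref{eq:entropy} and in Lemma~\ref{lem:tail}. We have therefore also proved the following.

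\begin{prop}
In Theorem~\ref{thm:main} (i), exponential decay may be replaced by $\sum_jy_j\log(1/y_j)<\infty$ almost surely. In (ii), it may be replaced by $\sum_jy_j^s<\infty$ almost surely, for some $0<s<1/(2\eta+1)$.
\end{prop}

\begin{example}
Let $y$ follow the two-parameter Poisson--Dirichlet law $\mathrm{PD}(\beta,\theta)$, with $0<\beta<1$ and $\theta>-\beta$. Then $j^{1/\beta}y_j$ has almost surely a finite positive limit \cite{PY}, so the decay is not exponential. Nevertheless, (i) holds for every $\beta$, and (ii) holds for $\beta<1/(2\eta+1)$.
\end{example}

\subsection{Finitely many cycles}

The phases $q^{\ell_{n,j}}$ always have product $q^n$. When there are only finitely many circles, this constraint survives in the limit.

\begin{prop}\label{prop:finite}
Let $y$ have exponential decay and let $\alpha$ be irrational of finite type. If, with positive probability, some $y_j$ is zero, then $\xi_{n,\alpha}$ does not converge in law to $\widetilde\xi_\infty$.
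\end{prop}

\begin{proof}
Let $\mathcal A$ be the Borel set of those $g\in\mathcal C(\C,\C)$ for which $\e^{2\pi x}g(ix)/g(-ix)$ is defined for all integers $x\geq1$ and tends to $1$ or to $-1$ as $x\to\infty$. For $g(z)=\prod_j(\e^{2i\pi zy_j}-v_j)/(1-v_j)$ with summable weights, this quotient equals
\[
\prod_j\frac{\e^{-2\pi xy_j}-v_j}{1-v_j\e^{-2\pi xy_j}},
\]
and the $j$-th factor tends to $-v_j$ if $y_j>0$. Given $y$ and $(u_j)_{j\geq2}$, at most two values of $u_1$ thus put $\widetilde\xi_\infty$ in $\mathcal A$. Hence $\PP(\widetilde\xi_\infty\in\mathcal A)=0$.

Now let $n\to\infty$ along a sequence such that $q^n\to-1$, and condition on $y$. If all the $y_j$ are positive, the law of $\xi_{n,\alpha}$ converges by Section~\ref{sec:plain}. Suppose that exactly $K$ of them are positive. Then \eqref{eq:fourier} tends to $(-1)^{h_1}$ if $h_1=\dots=h_K$, and to $0$ otherwise. So $(q^{\ell_{n,j}})_{j\leq K}$ converges in law to a uniform point $v$ of $\{v\in(S^1)^K:v_1\cdots v_K=-1\}$, whose coordinates almost surely differ from $1$. By Lemma~\ref{lem:continuity}, $\xi_{n,\alpha}$ converges in law to the corresponding product $g$, which lies in $\mathcal A$ because $\prod_{j\leq K}(-v_j)=\pm1$.

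Integrating over $y$, we see that along this sequence the law of $\xi_{n,\alpha}$ converges to a law that charges $\mathcal A$. This is not the law of $\widetilde\xi_\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{As} T. Assiotis. Random entire functions from random polynomials with real zeros. arXiv:2202.03362.

\bibitem{Ba} V. Bahier. Characteristic polynomials of modified permutation matrices at microscopic scale. \emph{Stochastic Process. Appl.} 129 (2019). We refer to the version arXiv:1801.10461.

\bibitem{Bi} P. Billingsley. \emph{Convergence of Probability Measures}, second edition. Wiley, 1999.

\bibitem{CHNNR} R. Chhaibi, E. Hovhannisyan, J. Najnudel, A. Nikeghbali and B. Rodgers. The limiting characteristic polynomial of classical random matrix ensembles. \emph{Ann. Henri Poincar\'e} 20 (2019), 1093--1119.

\bibitem{CNN} R. Chhaibi, J. Najnudel and A. Nikeghbali. The circular unitary ensemble and the Riemann zeta function: the microscopic landscape and a new approach to ratios. \emph{Invent. Math.} 207 (2017), 23--113.

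\bibitem{DZ} K. Dang and D. Zeindler. The characteristic polynomial of a random permutation matrix at different points. \emph{Stochastic Process. Appl.} 124 (2014), 411--439.

\bibitem{Eh} W. Ehm. Binomial approximation to the Poisson binomial distribution. \emph{Statist. Probab. Lett.} 11 (1991), 7--16.

\bibitem{Ga} P. X. Gallagher. The large sieve. \emph{Mathematika} 14 (1967), 14--20.

\bibitem{HKOS} B. M. Hambly, P. Keevash, N. O'Connell and D. Stark. The characteristic polynomial of a random permutation matrix. \emph{Stochastic Process. Appl.} 90 (2000), 335--346.

\bibitem{KS} J. P. Keating and N. C. Snaith. Random matrix theory and $\zeta(1/2+it)$. \emph{Comm. Math. Phys.} 214 (2000), 57--89.

\bibitem{NN1} J. Najnudel and A. Nikeghbali. The distribution of eigenvalues of randomized permutation matrices. \emph{Ann. Inst. Fourier} 63 (2013), 773--838.

\bibitem{NN2} J. Najnudel and A. Nikeghbali. Convergence of random holomorphic functions with real zeros and extensions of the stochastic zeta function. arXiv:2202.04284.

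\bibitem{PY} J. Pitman and M. Yor. The two-parameter Poisson--Dirichlet distribution derived from a stable subordinator. \emph{Ann. Probab.} 25 (1997), 855--900.

\bibitem{Ts} B. Tsou. The eigenvalue point process for symmetric group permutation representations on $k$-tuples. arXiv:1901.06721.

\end{thebibliography}

\end{document}
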